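\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AV}[1][5]{\overline{\calA}_{#1}^{V}}
\newcommand{\tM}{\widetilde{\calM}}
\newcommand{\bM}{\overline{\calM}}
\newcommand{\mM}{\calM^{\dagger}}
\newcommand{\bJ}{\overline{\mathcal J}_5}
\newcommand{\tDA}[1]{\widetilde{D}_{A_{#1}}}
\newcommand{\tDD}{\widetilde{D}_{D_4}}
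\newcommand{\tDh}{\widetilde{D}_{h}}
\newcommand{\tDJ}{\widetilde{D}_{J}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{The minimal resolution and the fibers of the intermediate Jacobian map for cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin, Grushevsky, Hulek and Laza proved that the intermediate Jacobian map extends to a morphism from the wonderful compactification $\tM$ of the moduli space of cubic threefolds to the second Voronoi compactification of $\calA_5$. We give the sharp form of this theorem. The map is already regular on an explicit small contraction of $\tM$, which is the unique minimal resolution of the map from the GIT compactification. We list all contracted curves and determine all fibers. In particular, the extended map is injective away from the preimage of the closure of the Jacobian locus, and this preimage is a union of five boundary divisors. Finally, we show that the map extends from $\tM$ to a given toroidal compactification if and only if its fan subdivides none of six explicit cones.
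\end{abstract}

\maketitle

A smooth cubic threefold is determined by its intermediate Jacobian, and this principally polarized abelian fivefold is never the Jacobian of a curve. These two theorems of Clemens and Griffiths \cite{cg} say that the period map
$$IJ:\calM\to\calA_5$$
is injective and avoids the Jacobian locus. The map is not regular on the GIT compactification $\bM$ described in \cite{a}. Starting from the ball quotient model of \cite{act,ls}, Casalaina-Martin and Laza \cite{cml} constructed the wonderful compactification $\pi:\tM\to\bM$. Its boundary divisors $\tDA1,\dots,\tDA5,\tDD,\tDh$ correspond to the singularities of polystable cubics and to the chordal cubic. The main theorem of \cite{cmghl} states that $IJ$ extends to a morphism
$$f:\tM\to\AV$$
to the second Voronoi compactification. Three questions remain: how much of the blow-up is needed, how much of a boundary point $f$ remembers, and which other toroidal compactifications can serve as the target. We answer all three, beginning with the first.

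\begin{teo}[Main theorem]\label{teo:main}
\leavevmode
\begin{itemize}
\item[(1)] There is a small birational contraction $\tM\to\mM$ over $\bM$, with exceptional locus $\tDA2\cap\tDD$, such that $IJ$ extends to a morphism $\mM\to\AV$. If $\calM'$ is normal and $\calM'\to\bM$ is proper and birational, then $IJ$ extends to a morphism $\calM'\to\AV$ if and only if $\calM'\to\bM$ factors through $\mM$.
\item[(2)] The irreducible curves contracted by $f$ are exactly the curves of types $A_4$, $A_5$, $D_4$ and $Z$ defined below. Their union is
$$\tDA4\ \cup\ \tDA5\ \cup\ (\tDA2\cap\tDD)\ \cup\ Z_0\cup Z_1\cup Z_2\cup Z_3,$$
where each $Z_k$ is irreducible of codimension three.
\end{itemize}
\end{teo}

A point of $\tM\setminus\tDh$ is given by a polystable cubic together with a marked curve, the \emph{tail}, at each singular point (see Section \ref{sec:tM}). The curves in the theorem are the closures of the nonconstant one-parameter families of the following kinds.
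\begin{itemize}
\item[($A_4$)] A stable cubic with an $A_4$-singularity is given by a binary octic and a point of $\PP^1$ which is not a root. Fix the octic and all tails, and move the point.
\item[($A_5$)] Move along the curve in $\bM$ of cubics with two $A_5$-singularities, fixing both tails.
\item[($D_4$)] Stay over the cubic with three $D_4$-singularities. Each tail is either fixed, or consists of a three-pointed rational curve with a fixed genus one curve attached at a moving point.
\item[($Z$)] For binary cubics $\varphi\ne\psi$ in $u,v$, factor $\varphi-\psi=2\ell_0\ell_1\ell_2$ and put
\begin{equation}\label{eq:Z}
X(\varphi,\psi):\quad x_0x_1x_2-x_0\ell_0^2-x_1\ell_1^2-x_2\ell_2^2+\varphi+\psi=0 .
\end{equation}
Call a pair of nonzero binary cubics \emph{admissible} if every common root is a simple root of both. Fix an admissible pair and all tails, and move along the family $X(\lambda\varphi,\psi)$, $\lambda\in\CC^*$.
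\end{itemize}
The variety $Z_k$ is the closure of the preimage in $\tM$ of the locus of those $X(\varphi,\psi)$ for which $\varphi$, $\psi$ and $\varphi-\psi$ are squarefree and $\deg\gcd(\varphi,\psi)=k$. These cubics have singularities $kA_3+(3-k)A_2$.

\begin{cor}\label{cor:norm}
Contracting the curves of these four types gives the normalization of the closure of $IJ(\calM)$ in $\AV$. This is the smallest normal compactification of $\calM$ to which $IJ$ extends.
\end{cor}

The model for these results is the Torelli map. Mumford and Namikawa \cite{nam} extended it to a morphism $\tor:\overline{\calM}_g\to\AV[g]$, Alexeev and Brunyate \cite{ab} studied other toroidal targets, and Caporaso and Viviani \cite{cv} determined its fibers. For cubic threefolds, \cite{cmghl} shows by a dimension count that $\tDA4$ and $\tDA5$ are contracted, and studies the degenerations of torus rank at most two. Further strata were computed by Havasi \cite{havasi}. Theorem \ref{teo:main} rests on the following description of $f$ on all of $\tM$. Let $\bJ\subset\AV$ be the closure of the Jacobian locus, and put
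$$\tDJ:=\tDA2\cup\tDA3\cup\tDA4\cup\tDA5\cup\tDh .$$

\begin{teo}\label{teo:torelli}
\leavevmode
\begin{itemize}
\item[(1)] We have $f^{-1}(\bJ)=\tDJ$, and $f$ is injective on $\tM\setminus\tDJ$.
\item[(2)] For $y\in\tDJ$ we have $f(y)=\tor(C_y)$, where $C_y$ is the explicit nodal curve constructed in Section \ref{sec:formulas}. Thus two points $y,y'\in\tDJ$ have the same image if and only if $C_y$ and $C_{y'}$ satisfy the criterion of Caporaso and Viviani (Fact \ref{fact:cv}).
\end{itemize}
\end{teo}

For cubics with a single node the limit was described in \cite{cg,cm}, and its use to distinguish intermediate Jacobians from Jacobians goes back to Collino \cite{cheap}. Gwena \cite{gwena} treated the Segre cubic and found the matroid $R_{10}$.

To state the last result, let $e_1,\dots,e_6$ be the coordinates on $\ZZ^6$. We write $ij$ for the quadratic form $(e_i-e_j)^2$ on $\ZZ^6/\ZZ(1,\dots,1)\cong\ZZ^5$. Let $\omega$ be the sum of the forms $12$, $13$, $23$, and let $\zeta=(e_1+e_2+e_3-e_4-e_5-e_6)^2$. Consider the cones
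\begin{align*}
\kappa_0&=\langle \zeta,14,24,34,15,25,35,16,26,36\rangle,&
\kappa_1&=\langle \omega,14,24,34,15,25,35,16,26,36\rangle,\\
\kappa_2&=\langle \omega,14,24,34,15,25,35,16,26,12\rangle,&
\kappa_3&=\langle \omega,14,24,34,15,35,13,16,26,12\rangle,\\
\kappa_4&=\langle 12,13,14,23,24,34,15,25,36,46\rangle,&
\kappa_5&=\langle 24,34,23,15,35,13,16,26,12\rangle.
\end{align*}
Here $\kappa_0$ is the cone of $R_{10}$.

\begin{teo}\label{teo:cones}
Each $\kappa_i$ is the monodromy cone at some point of $\tM$, and every monodromy cone is contained in a $\GL_5(\ZZ)$-translate of some $\kappa_i$. Hence $IJ$ extends to a morphism from $\tM$ to the toroidal compactification given by an admissible fan if and only if each of $\kappa_0,\dots,\kappa_5$ lies in a cone of that fan.
\end{teo}

\begin{rem}
Our results disagree with \cite{cmghl} concerning the divisor $\tDD$. It is listed as contracted in \cite[Thm.~0.4]{cmghl}, and \cite[Rem.~5.7]{cmghl} asserts that all monodromy cones are spanned by forms of rank one. By Proposition \ref{pro:D4}, the monodromy around $\tDD$ is the rank two form $\omega$, and the extension data remember all three tails. We use neither assertion. From \cite{cmghl} we take the existence of $f$ and Facts \ref{fact:local} and \ref{fact:generic} below, which do not depend on them.
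\end{rem}

\subsection*{Structure of the paper}
Sections \ref{sec:tM} and \ref{sec:data} collect what we need about $\tM$ and $\AV[g]$. In Section \ref{sec:formulas} we compute $f$ along every boundary divisor other than $\tDA1$, by identifying it at a very general point and passing to the limit. In Section \ref{sec:torelli} we prove Theorem \ref{teo:torelli}, using the Gauss map for nodal cubics. Section \ref{sec:curves} contains the classification of contracted curves and the proof of the main theorem. The monodromy cones are determined in Section \ref{sec:cones}.

\subsection*{Convention}
The ground field is $\CC$. A variety is \emph{nodal} if it has at worst $A_1$-singularities. For a reduced curve $C$ we write $C^\nu$ for the normalization and $C^\sn$ for the seminormalization.

\section{The wonderful compactification $\tM$ and its tails}\label{sec:tM}

In this section we recall the local structure of $\tM$ and the curve attached to a singular point of a cubic.

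By \cite{a}, a cubic threefold is stable if and only if it has at worst $A_1,\dots,A_4$-singularities. The rest of $\bM$ consists of a point $\Delta$ and a curve $\mathbf T$. The point $\Delta$ is the cubic $x_0x_1x_2+u^3+v^3$, which has three $D_4$-singularities. The curve $\mathbf T$ parameterizes the cubics
\begin{equation}\label{eq:2A5}
x_0(x_3^2-x_2x_4)+x_1^2x_4+\mu x_1x_2x_3+\lambda x_2^3 .
\end{equation}
For $\mu^2=4\lambda$ this is the chordal cubic $\Xi$. Otherwise it has two $A_5$-singularities, and also a node if $\lambda=0$.

\begin{fact}[{\cite[\S1, \S\S3.5--3.8, \S5]{cmghl}}]\label{fact:local}
Let $X\neq\Xi$ be a polystable cubic with singular points $p_i$. A Luna slice at $X$ is locally $S\times\prod B_i$, where $S$ is smooth and $B_i$ is the miniversal deformation space of $p_i$. Let $\widetilde B_i\to B_i$ be the wonderful blow-up of the Weyl cover, and let $Y_i$ be its fiber over the origin. Over a neighborhood of $X$, the space $\tM$ is the quotient of $S\times\prod\widetilde B_i$ by the Weyl groups and $\Aut(X)$. In particular $\pi^{-1}(X)$ is a finite quotient of $\prod Y_i$.

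The divisor $\tDh=\pi^{-1}(\Xi)$ is the moduli space of stable hyperelliptic curves of genus five, and $f$ restricts to the Torelli map on it.
\end{fact}

For an $A_k$-singularity we have $Y_i=\overline{\calM}_{0,k+2}$. The marked points are $\infty$ and the roots $a_j$ in the deformation $\eta^2=\prod_{j=0}^k(x-a_j)$. The \emph{tail} is the admissible double cover branched at the $a_j$, and also at $\infty$ if $k$ is even. It is marked at the points over $\infty$. If the $A_k$ curve singularity is smoothed along an arc in $\widetilde B_i$ through a point of $Y_i$, then semistable reduction replaces the singularity by the corresponding tail \cite{has,cml2}.

For a $D_4$-singularity, $Y_i$ is a smooth rational threefold, and $B_i$ parameterizes the plane cubics
\begin{equation}\label{eq:P}
P(x,u,v)=u^3+v^3+b_1uvx+(b_2u+b_3v)x^2+b_4x^3,
\end{equation}
marked at their three points on the line $x=0$. Two of them are isomorphic as marked curves only if they differ by a scaling of $x$. A point of $Y_i$ determines a cubic $P\neq u^3+v^3$ up to scaling. If $P$ is nodal, then it determines the point of $Y_i$ up to the Weyl group, and the tail is $P$. Otherwise $P$ is a cuspidal cubic or a conic with a tangent line, and the tail is obtained by replacing the singular point by its own tail and stabilizing. This defines a finite map $Y_i\to\overline{\calM}_{1,3}$. The boundary divisors of types $A_1$, $A_2$, $A_3$ through a point of $Y_i$ correspond respectively to the nonseparating nodes of the tail, to a node cutting off an unmarked genus one curve, and to a node cutting off a rational curve with two marked points.

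\begin{rem}\label{rem:single}
Over $\Delta$ and over a general point of $\mathbf T$, each $\widetilde B_i$ is the total space of a line bundle on $Y_i$. Up to isogeny, the torus $\Aut(X)^0$ acts by all rescalings of these bundles with product one. We may therefore move off the zero section in all factors but one without changing the image in $\tM$. So a general point of $\tDD$ or $\tDA5$ is also the limit of a smoothing of a semistable cubic that is singular only at one prescribed point $p_i$.
\end{rem}

\begin{fact}[{\cite[Table 1, \S6.2]{cmghl}}]\label{fact:generic}
Let $y$ be a general point of $\tDA k$, $k\le4$. The torus rank of $f(y)$ is one for $k$ odd and zero for $k$ even. The Jacobian of the tail $T$ is a principally polarized factor of the abelian part. For $k=3$, the $J(T)$-component of the extension class is the difference of the two marked points of $T$.
\end{fact}

Let $X$ have isolated singularities, and let $p=(1:0:0:0:0)$ be a singular point of type $A_k$ or $D_4$. Then $X$ has an equation $x_0F_2+F_3$. The \emph{$(2,3)$-curve} of $p$ is $\Sigma=V(F_2,F_3)\subset\PP^3$. It is canonically embedded, lies on the quadric $Q=V(F_2)$, and determines $X$. By \cite[Prop.~3.1, Cor.~3.2]{cml}, we have $\operatorname{Bl}_pX=\operatorname{Bl}_\Sigma\PP^3$. The quadric is smooth for $A_1$, a pair of planes for $D_4$, and a cone with vertex $o$ for $A_k$, $k\ge2$. In the last case $o\notin\Sigma$ if $k=2$, and $\Sigma$ has an $A_{k-2}$-singularity at $o$ if $k\geq3$.

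The remaining singular points of $X$ correspond to the singular points of $\Sigma$ in the smooth locus of $Q$. Taking $F_2$ as a local coordinate shows that at such a point $X$ is the double suspension of $\Sigma\subset Q$. This holds in families, so the two singularities have the same tails.

\section{Degeneration data and the Torelli map}\label{sec:data}

Here we fix a language for boundary points of $\AV[g]$ and recall the Torelli theorem for stable curves.

A \emph{unimodular system} on a lattice $\Lambda$ is a finite set $R\subset\Lambda^*\setminus\{0\}$ of linear forms, taken up to sign, which spans $\Lambda^*_\QQ$ and in which every $\QQ$-basis is a $\ZZ$-basis. The forms $\delta^2$, $\delta\in R$, span a simplicial second Voronoi cone. Conversely, forms of rank one that lie in a common second Voronoi cone span a cone of this kind \cite[\S3]{ab}.

A point $\xi$ of the corresponding stratum of $\AV[g]$ is an isomorphism class of data $(A,\Lambda,R,\alpha,\tau)$; see \cite[Ch.~IV]{fc} and \cite{al02}. Here $A$ is a principally polarized abelian variety of dimension $g-\operatorname{rk}\Lambda$. The homomorphism $\alpha:\Lambda\to A$ is the extension class of a semi-abelian variety $G$. Finally, $\tau$ is a symmetric trivialization of the pull-back of the Poincar\'e biextension to $\Lambda\times\Lambda$, taken modulo the bimultiplicative forms
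\begin{equation}\label{eq:torus}
(\gamma,\gamma')\mapsto\prod_{\delta\in R}t_\delta^{\delta(\gamma)\delta(\gamma')},\qquad t_\delta\in\CC^* .
\end{equation}
Thus $\tau$ carries no information if $\operatorname{rk}\Lambda\le1$, or if $\operatorname{rk}\Lambda=2$ and $|R|=3$.

Let $\Lambda'\subset\Lambda$ be cut out by linear relations among some elements of $R$, and suppose that $R$ induces a unimodular system on $\Lambda'$. Then we can \emph{restrict} $\xi$ to $\Lambda'$. Restriction is continuous in any family along which these elements of $R$ persist. Indeed, in a toroidal chart a period matrix is a symmetric form on $\Lambda\oplus\ZZ^{\dim A}$. Restricting it to $\Lambda'\oplus\ZZ^{\dim A}$ is a linear map sending cone to cone, and so it induces a holomorphic map of charts.

Let $C$ be a nodal curve, possibly disconnected or unstable. The point $\tor(C)$ has the following data \cite{al04}. The abelian part is $J(C^\nu)$, the lattice $\Lambda$ is the first homology of the dual graph, and $R$ consists of the coordinates of the nonseparating nodes. A cycle $\gamma\in\Lambda$ defines a divisor $\partial\gamma$ on $C^\nu$ supported over the nodes, and $\alpha(\gamma)$ is its class. The trivialization $\tau(\gamma,\gamma')$ is the product over the components of the Deligne symbols of $\partial\gamma$ and $\partial\gamma'$. For divisors with disjoint supports on a rational component, this symbol is the cross-ratio.

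The \emph{blocks} of $C$ are the connected components of positive genus of its normalization at the separating nodes. The \emph{core} of $C$ is the curve $C^\nu$ marked at the branches of the nonseparating nodes. Two nodes of a block lie in the same \emph{C1-set} if they are equal or if together they disconnect it. Two blocks are \emph{C1-equivalent} if an isomorphism of their normalizations matches the preimages of their C1-sets.

\begin{fact}[{\cite[Thm.~2.1.7]{cv}}]\label{fact:cv}
We have $\tor(C)=\tor(C')$ if and only if the blocks of $C$ and $C'$ can be matched so that their stabilizations are C1-equivalent.
\end{fact}

This is stated in \cite{cv} for Alexeev's moduli space, to which $\AV[g]$ maps. The sufficiency also holds in $\AV[g]$: cutting along a C1-set and regluing the pieces in another cyclic arrangement changes $\partial$ only by a sign on each piece, and so preserves the data. In particular, the number $\beta(\xi)$ of blocks of $C$ depends only on $\xi=\tor(C)$.

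\begin{cor}\label{cor:core}
Along a connected family of nodal curves of constant topological type, $\tor$ is constant if and only if the core is isotrivial.
\end{cor}
\begin{proof}
By Fact \ref{fact:cv}, $\tor(C)$ determines the core except for rational components with at most two marked points. Conversely, the blocks arise from the core by one of finitely many gluings.
\end{proof}

For a nonzero binary form $b$ of even degree, let $H_b$ be the curve $\eta^2=b$.

\begin{lem}\label{lem:binary}
Let $b$ vary in a connected family with constant root multiplicities. If $H_b^\nu$, marked over the roots of even multiplicity, is isotrivial, then the configuration of roots is constant modulo $\operatorname{PGL}_2$.
\end{lem}
\begin{proof}
We may assume that there are at least four distinct roots. Then the marked curve has finitely many automorphisms, or is an unmarked curve of genus one. In both cases it determines the covering involution, up to conjugacy and finitely many choices.
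\end{proof}

In an admissible double cover of a stable marked rational curve, a ramified node separates, while a pair of conjugate nodes lies on a cycle. We apply the lemma to each component. It follows that a stable hyperelliptic curve with isotrivial core is constant. Likewise, an $A_k$-tail in a curve with isotrivial core is constant, provided that for $k$ odd its two attaching nodes are nonseparating.

\section{The extended map along the boundary divisors}\label{sec:formulas}

The goal of this section is to compute $f$ at every point of $\tDJ\cup\tDD$. We start from a standard relation between a singular cubic and its $(2,3)$-curve (compare \cite{cml,havasi}).

\begin{lem}\label{lem:H3}
Let $X$ have a single singular point, of type $A_k$ with $k\geq2$ or of type $D_4$, and let $\Sigma$ be its $(2,3)$-curve. Let $G$ be the semi-abelian limit of the intermediate Jacobians along a smoothing of $X$. Then the generalized Jacobian $J(\Sigma^\sn)$ is a subgroup of $G$, and $J(\Sigma^\nu)$ is a principally polarized factor of the abelian part of $G$.
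\end{lem}
\begin{proof}
We use integral cohomology. The exceptional divisor $Q$ of $\widetilde X=\operatorname{Bl}_pX$ has $H^3(Q)=0$, and $H^2(Q)$ is generated by the hyperplane class. Hence $H^3(X)=H^3(\widetilde X)$. Since $\widetilde X$ is the blow-up of $\PP^3$ along the complete intersection $\Sigma$, this group is $H^1(\Sigma)(-1)=H^1(\Sigma^\sn)(-1)$. The identification respects cup products up to sign, as one sees by deforming $\Sigma$ to a smooth curve.

The Milnor fiber has no $H^2$ and has torsion-free $H^3$. So the specialization map $H^3(X)\to H^3_{\lim}$ is injective with torsion-free cokernel. It is a morphism of mixed Hodge structures and respects cup products, which gives both assertions.
\end{proof}

\subsection{The divisors that map to Jacobians}

\begin{dfn}\label{dfn:Cy}
For $y\in\tDJ\setminus\tDD$ we define a nodal curve $C_y$ as follows.
\begin{itemize}
\item[(1)] If $y\in\tDh$, then $C_y$ is the corresponding hyperelliptic curve.
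\item[(2)] If $y\in\tDA5\setminus\tDh$, then $C_y$ is the union of the two $A_5$-tails, glued at their marked points.
\item[(3)] Otherwise $\pi(y)$ is a stable cubic. Choose a singular point $p$ of type $A_k$, $k\in\{2,3,4\}$, with tail $T$ and $(2,3)$-curve $\Sigma$. Replace each singular point of $\Sigma\setminus\{o\}$ by its tail, and normalize at $o$. If $k=3$, glue $T$ to the two points over $o$. If $k$ is even, add $T$ as a disjoint component.
\end{itemize}
\end{dfn}

\begin{pro}\label{pro:Cy}
For all $y\in\tDJ\setminus\tDD$ we have $f(y)=\tor(C_y)$.
\end{pro}
\begin{proof}
Case (1) is part of Fact \ref{fact:local}.

In case (3), suppose first that $y$ is very general in $\tDA k$. Since $T$ varies independently of $\Sigma$, we have $\operatorname{Hom}(J(T),J(\Sigma^\nu))=0$. By Fact \ref{fact:generic}, Lemma \ref{lem:H3} and a dimension count, the abelian part of $f(y)$ is $J(T)\times J(\Sigma^\nu)$. For $k=3$ the same two statements identify both components of $\alpha$ with those of $\tor(C_y)$. As the torus rank is at most one, $f(y)=\tor(C_y)$.

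For arbitrary $y$ in case (3), take a very general arc $y_t$ through $y$ in the branch of $\tDA k$ that belongs to $p$. It smooths all singular points other than $p$. By Section \ref{sec:tM}, the curves $C_{y_t}$ have $C_y$ as a semistable limit. The equality follows from the continuity of $f$ and $\tor$.

In case (2), continuity again lets us assume that $y$ is very general. Add to \eqref{eq:2A5} a cubic form in $x_2,x_3,x_4$ which becomes $\sum_{k=2}^6b_ku^kv^{6-k}$ under the substitution $(x_2,x_3,x_4)=(v^2,uv,u^2)$. With $w=x_1$, the $(2,3)$-curve of $(1:0:0:0:0)$ is
$$u^2w^2+\mu uv^3w+\lambda v^6+\sum_{k=2}^6b_ku^kv^{6-k}=0\quad\text{in }Q=\PP(1,1,2).$$
In the chart $u=1$ this is the miniversal deformation of the other $A_5$-singularity. Since $\lambda\ne0$, the only point with $u=0$ is the vertex. So $\Sigma^\sn$ is the tail at the other singularity, with its two marked points identified.

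By Remark \ref{rem:single} and Lemma \ref{lem:H3}, the semi-abelian variety of $f(y)$ contains the generalized Jacobian of this one-nodal curve, for each of the two tails $T_1,T_2$. Thus the abelian part is $J(T_1)\times J(T_2)$, the torus rank is one, and $\alpha$ is given by the differences of the marked points. These are the data of $\tor(C_y)$.
\end{proof}

\subsection{The divisor $\tDD$}
A point $y\in\tDD=\pi^{-1}(\Delta)$ has three tails $T_0,T_1,T_2\in\overline{\calM}_{1,3}$. On each of them the marked points are labeled $1,2,3$ by the roots of $u^3+v^3$.

Glue a three-pointed $\PP^1$ to $T_i$ to obtain a curve $\widehat T_i$ of genus three. Let $\delta_{i1},\delta_{i2},\delta_{i3}$ be the coordinates of the new nodes, oriented so that their sum is zero. We define $\tor(T_0,T_1,T_2)$ as the restriction of $\prod_i\tor(\widehat T_i)$ to the sublattice
$$\Lambda=\{\delta_{0j}=\delta_{1j}=\delta_{2j}\ \text{ for } j=1,2,3\},$$
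and write $\delta_j$ for the common value.

The system of each $\widehat T_i$ has rank at most three, so it is contained in that of the complete graph $K_4$. Hence in suitable coordinates $\{\delta_1,\delta_2,\delta_3\}=\{e_2-e_3,e_3-e_1,e_1-e_2\}$, and the nonseparating nodes of $T_i$ give some of the forms $e_{4+i}-e_1$, $e_{4+i}-e_2$, $e_{4+i}-e_3$. The induced system is therefore graphic, and in particular unimodular. So $\tor(T_0,T_1,T_2)$ is a point of $\AV$, and it depends continuously on the tails.

\begin{pro}\label{pro:D4}
For all $y\in\tDD$ we have $f(y)=\tor(T_0,T_1,T_2)$. The logarithm of the monodromy around $\tDD$ is a positive multiple of $\omega=\delta_1^2+\delta_2^2+\delta_3^2$.
\end{pro}
\begin{proof}
We may assume that $y$ is very general. Let $P_i$ be an equation \eqref{eq:P} of $T_i$, and consider the cubic
$$x_0x_1x_2+P_1(x_1,u,v)+P_2(x_2,u,v)-(u^3+v^3).$$
By torus equivariance its image in $B_1$ does not depend on $P_2$. Taking $P_2=u^3+v^3$ and $x_1=1$ shows that this image is $P_1$. Likewise its image in $B_2$ is $P_2$. So it is the cubic of Remark \ref{rem:single}. Its $(2,3)$-curve is $T_1\cup T_2$, glued at the points with equal labels.

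By Lemma \ref{lem:H3} and symmetry, $G$ contains $J(T_i\cup T_k)$ for all $i\ne k$. As the $T_i$ are pairwise non-isogenous, $A=\prod J(T_i)$ and the torus rank is two. Each pair $\{i,k\}$ identifies the lattice of $f(y)$ with the lattice of degree zero divisors on the three labels. Under this identification, the components $\alpha_i$ and $\alpha_k$ become, up to sign, the Abel--Jacobi maps of $T_i$ and $T_k$. These maps are injective, so the three identifications agree up to sign. Thus $\alpha$ is as claimed.

The logarithm of the monodromy is a positive definite form on this lattice. It is invariant under permutations of the labels, since these are induced by automorphisms of the cubic $\Delta$. So it is a multiple of $\omega$, which lies in the interior of the Voronoi cone $\langle\delta_1^2,\delta_2^2,\delta_3^2\rangle$. Hence $R=\{\delta_1,\delta_2,\delta_3\}$, and $\tau$ carries no information.
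\end{proof}

A point $y\in\tDD$ lies in $\tDJ$ if and only if some tail, say $T_0$, has a separating node. If a rational component of $T_0$ carries exactly one node and two marked points, remove it, and insert the remaining two-pointed curve into $T_1\cup T_2$ at the node with the third label. Otherwise $T_0$ is a three-pointed $\PP^1$ with a genus one curve $E$ attached, and we take $(T_1\cup T_2)\sqcup E$. Call the result $C_y$. The rational components that were discarded contribute to $\tau$ only a bimultiplicative form in the $\delta_j$, which is of the shape \eqref{eq:torus}. Therefore $f(y)=\tor(C_y)$. This completes the proof of Theorem \ref{teo:torelli}(2).

\section{The Torelli theorem away from the Jacobian locus}\label{sec:torelli}

We now prove Theorem \ref{teo:torelli}(1). The complement of $\tDJ$ is the disjoint union of $\tDD\setminus\tDJ$ and the moduli space of nodal cubics, and we treat these in turn. A \emph{triangle} in a unimodular system is a set of three linearly dependent elements.

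\subsection{Three nodal plane cubics}

\begin{pro}\label{pro:D4torelli}
The map $f$ is injective on $\tDD\setminus\tDJ$, and the image of this set is disjoint from $\bJ$.
\end{pro}
\begin{proof}
Let $\xi=\tor(T_0,T_1,T_2)$, where the $T_i$ are nodal plane cubics. Let $\xi_j$ be the restriction of $\xi$ to $\delta_j=0$, and let $\xi_0$ be its restriction to $\Lambda_0=\{\delta_1=\delta_2=\delta_3=0\}$. Then $\xi_0=\prod\tor(T_i)$. Also $\xi_j=\tor(N_j)$, where the necklace $N_j$ is obtained by gluing the three tails in a cycle at their points with labels other than $j$. So
\begin{equation}\label{eq:beta}
\beta(\xi_0)=3,\qquad\beta(\xi_1)=\beta(\xi_2)=\beta(\xi_3)=1 .
\end{equation}

Suppose that $\xi=\tor(C)$ for a stable curve $C$. The triangle $\{\delta_j\}$ then comes from three nodes $n_1,n_2,n_3$ which cut $C$ into two connected curves $C'$ and $C''$. As $\beta(\xi_0)=3$, we may assume that $C'$ has at least two blocks. Consider the tree whose edges are the separating nodes of $C'$. The three paths in it joining the $n_j$ in pairs have exactly one common vertex. So some block is missed by one of them, say by the path from $n_1$ to $n_2$. In the normalization of $C$ at $n_3$, a separating node lies between this block and a cycle through $n_1$ and $n_2$. Then $\beta(\xi_3)\ge2$, contradicting \eqref{eq:beta}.

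Next we recover $y$ from $\xi$. Any triangle other than $\{\delta_j\}$ consists of one $\delta_j$ and the two nodes on a line of some $T_i$ through the point labeled $j$. The restriction of $\xi$ to its kernel is the Torelli image of a necklace formed by the other two tails, which has one block. So \eqref{eq:beta} singles out the triangle $\{\delta_j\}$. Thus $\xi$ determines $\Lambda_0$, and it identifies $\Lambda/\Lambda_0$ with the degree zero divisors on the labels, up to sign and relabeling.

The smooth tails correspond to the elliptic factors of $A$. The components of $\alpha$ give the differences of their marked points up to a common sign, and so determine them as marked curves.

The singular tails are cycles of rational curves. They correspond to the elements $\gamma_i$ of the basis of $\Lambda_0$ dual to $R|_{\Lambda_0}$. Two marked points $j,k$ lie on the same component of $T_i$ if and only if the divisor $(j)-(k)$ lifts to some $\gamma\in\Lambda$ that is killed by all $\delta\in R$ with $\delta(\gamma_i)\neq0$. In that case $\tau(\gamma_i,\gamma)$ is a well-defined number, because $\alpha(\gamma_i)=0$ and the forms \eqref{eq:torus} are trivial on this pair. It is the cross-ratio of the two points with the two branches of nodes on that component. These data determine the marked curve $T_i$.

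So $\xi$ determines the tails up to permutation and simultaneous relabeling. Both operations are induced by automorphisms of the cubic $\Delta$, and therefore $\xi$ determines $y$.
\end{proof}

\subsection{Nodal cubics and the Gauss map}
We adapt the method of Andreotti \cite{and} and Clemens--Griffiths \cite{cg}. For nodal curves this method is developed in \cite{app}, and the degree of the Gauss map in families of abelian varieties is studied in \cite{cgs}.

A point $\xi\in\AV$ determines a stable semi-abelic pair $(G\curvearrowright P,\Theta)$ \cite{al02}. The stabilizers of the action are tori, and the Cartier divisor $\Theta$ contains no orbit. Let $P^\circ$ be the union of the open orbits, each of which is a $G$-torsor. Translating tangent spaces defines the Gauss map from the smooth locus of $\Theta\cap P^\circ$ to the space of hyperplanes in $\Lie G$. Over a dense open set it is a finite \'etale cover, possibly empty. We call it the \emph{Gauss cover} and denote its degree by $d(\xi)$.

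If $\xi$ is the limit of an arc $\xi_t$ in $\calA_5$, then after a base change the pair is the central fiber of a flat family of pairs. By the implicit function theorem, each sheet of the Gauss cover locally extends in a unique way to the nearby fibers. Hence $d(\xi)\le d(\xi_t)$. A non-hyperelliptic Jacobian of dimension five has $d=\binom84$ by \cite{and}, so
\begin{equation}\label{eq:70}
d(\xi)\le70\quad\text{for all }\xi\in\bJ .
\end{equation}

\begin{lem}\label{lem:reduced}
If the cone of $\xi$ comes from a unimodular system $R$, then $\Theta\cap P^\circ$ is reduced.
\end{lem}
\begin{proof}
An open orbit corresponds to a maximal Delaunay cell $\Pi$, and is a torus bundle over $A$. On it $\Theta$ has an equation $\sum_{m\in\Pi\cap\Lambda}\theta_m$, where $\theta_m$ has weight $m$ and defines a translate of the theta divisor of $A$ \cite{an}. That divisor is reduced, so a multiple component of $\Theta$ would dominate $A$. Taking Newton polytopes over the generic point of $A$, we would get $\Pi=2\Pi'+\Pi''$ with $\Pi'$ a lattice polytope of positive dimension. This is impossible, since $\Pi$ has width one with respect to every $\delta\in R$.
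\end{proof}

Let $X\subset\PP(V)$ be a nodal cubic. The $432$ ordered pairs $(L,L')$ of skew lines on a smooth hyperplane section give its $72$ roots $[L]-[L']$. As the hyperplane varies, these form the \emph{root cover}. If $X$ is smooth, then $(L,L')\mapsto AJ(L-L')$ has degree six onto the theta divisor, and it identifies the root cover with the Gauss cover \cite[\S13]{cg}. In particular $d=72$ in this case.

\begin{pro}\label{pro:gauss}
For every nodal cubic $X\subset\PP(V)$ there is an isomorphism $\Lie G\cong V$ which identifies the Gauss cover of $f(X)$ with the root cover of $X$ over a dense open set. Moreover, the system $R$ of $f(X)$ contains no triangle.
\end{pro}
\begin{proof}
Let $X_t=V(F_t)$ be a general pencil through $X=X_0$. After a base change we have a family of pairs $(\calG\curvearrowright\mathcal P,\Theta)$. The monodromy cone at $X$ is spanned by the squares of the vanishing cycles. It therefore comes from a unimodular system, and Lemma \ref{lem:reduced} applies.

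For $\ell\in V^*$ and $t\ne0$, the residue $\omega_\ell$ of $\ell\,\Omega/F_t^2$ is an invariant one-form on $IJ(X_t)$. In Morse coordinates at a node $p$, the integrand is a holomorphic multiple of the scale-invariant form $d^4z/(\sum z_i^2-t)^2$. So the periods of $\omega_\ell$ grow at most logarithmically, and $\omega_\ell$ extends to an invariant form on $\calG$. The period over the vanishing cycle at $p$ tends to a nonzero constant times $\ell(p)$. A triangle in $R$ would thus give three collinear nodes, and $X$ would be singular along a line. This proves the last assertion.

Let $L$ be a line in the smooth locus of some $X_t$. The sequence
$$0\to N_{L/X_t}(-2)\to\calO_L(-1)^3\to\calO_L(1)\to0$$
and Serre duality give an isomorphism $\iota_L:H^0(\calO_L(1))\to H^0(N_{L/X_t})^*$. In particular the relative Fano scheme is smooth at $L$. For $t\neq0$, the Abel--Jacobi map pulls $\omega_\ell$ back to $\iota_L(\ell|_L)$, up to a universal nonzero constant; this is the tangent bundle theorem \cite[\S12]{cg}, \cite[Lem.~2.8]{wel}.

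Now let $L$ lie in the smooth locus of $X_0$. Based at a local section through $L$, the Abel--Jacobi map extends near $L$ to a morphism to $\calG$, by the N\'eron property. The formula for the pull-back then holds at $t=0$ by continuity. Such lines span $\PP(V)$, so the forms $\omega_\ell$ stay independent at $t=0$. They trivialize $\Lie\calG$ with fiber $V$, and the differential of the Abel--Jacobi map at $L$ is an isomorphism onto the plane in $V$ corresponding to $L$.

Let $U$ be a small ball of hyperplanes $H$ with $X\cap H$ smooth, and let $\rho=[L]-[L']$ be a root over $U$. For small $t\ne0$ put $z_\rho(H,t)=AJ(L-L')\in\Theta_t$. Fix $H_0\in U$. The section $z_\rho(H_0,t)$ extends over $t=0$ by properness. By the previous paragraph,
$$z_\rho(H,t)=g(H,t)\cdot z_\rho(H_0,t),$$
where $g$ is a holomorphic map to $\calG$, and $g(\cdot,0)$ is an immersion whose tangent hyperplane at $H$ is $H$ itself.

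The image of $g(\cdot,0)$ lies in the preimage of $\Theta_0$ under the orbit map of $z_\rho(H_0,0)$. This preimage is a divisor in $G$, invariant under the stabilizer. So the Lie algebra of the stabilizer lies in every $H\in U$, and the stabilizer is trivial. Thus $z_\rho(\cdot,0)$ maps to $P^\circ$. By Lemma \ref{lem:reduced}, after shrinking $U$ it is a sheet of the Gauss cover.

Sheets extend uniquely to nearby fibers, and the $72$ maps $z_\rho(\cdot,t)$ are distinct for $t\ne0$. Hence they are distinct for $t=0$. Since $d(f(X))\le72$, they give all the sheets. The resulting bijection between roots and sheets is locally constant, so it is an isomorphism of covers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:torelli}(1)]
Let $X$ be a cubic with $n$ nodes and no other singularities. Then $d(f(X))=72$, so $f(X)\notin\bJ$ by \eqref{eq:70}. Also $f(X)\notin f(\tDD)$, because its system has no triangle.

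The class of $X$ is $24-2n$, and $n\le10$. So the dual variety $X^\vee$ is a hypersurface of degree at least four. The monodromy of the root cover around $X^\vee$ is a reflection, hence nontrivial. Every other branch divisor is the hyperplane dual to a node. Thus $f(X)$ determines $X^\vee$, and by biduality it determines $X$. Together with Proposition \ref{pro:D4torelli} and part (2), this proves the theorem.
\end{proof}

\section{Contracted curves and the minimal resolution}\label{sec:curves}

By Corollary \ref{cor:core}, the main remaining task is to decide how much of a stable cubic is remembered by the curve $\Sigma^\sn$. We do this with normal forms; similar ones are used in \cite{cmtz}.

\subsection{Stable cubics that are not nodal}
Let $X$ be stable, and let $\Sigma$ be the $(2,3)$-curve of a singular point $p_0$ which is not a node. The nodal curve $\Sigma^\sn$ has no separating node. Indeed, complementary subcurves of degrees $a$ and $6-a$ on the quadric cone have intersection number $a(6-a)/2>2$, whereas a node or a tacnode contributes at most $2$.

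We write $\Sigma\approx\Sigma'$ if $\Sigma^\sn$ is obtained from the seminormalization of $\Sigma'$ by inserting a chain of rational curves, possibly empty, into a node. In that case the two seminormalizations have the same Torelli image.

\begin{lem}\label{lem:forms}
Let $X$ be a stable cubic which is not nodal. Then one of the following holds.
\begin{itemize}
\item[(1)] $X$ has an $A_4$-singularity $p_0$. Such pairs $(X,p_0)$ correspond to binary octics $b$ with roots of multiplicity at most five, together with a point of $\PP^1$ which is not a root. We have $\Sigma\approx H_b$.
\end{itemize}
In the other cases $X$ has no $A_4$-singularity, and $r$ denotes the number of its singular points of type $A_2$ or $A_3$.
\begin{itemize}
\item[(2)] $r=1$. Then $\Sigma$ is nodal, and it determines $X$.
\item[(3)] $r=2$. Then $\Sigma\approx K$ for a nodal plane quartic $K$, which determines $X$ up to finitely many choices. Some line cuts out $2q_0+2q_1$ on $K$. The point $p_i$ has type $A_3$ exactly when $q_i$ is a node, and it then corresponds to that node.
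\item[(4)] $r\ge3$. Then $X=X(\varphi,\psi)$ for an admissible pair, and $\Sigma\approx H_{\varphi\psi}$. The coordinate point $p_i$ has type $A_3$ if the root of $\ell_i$ is a common root of $\varphi$ and $\psi$, and it then corresponds to the node over that root. Otherwise $p_i$ has type $A_2$.
\end{itemize}
Conversely, if $(\varphi,\psi)$ is admissible and $\varphi-\psi$ is squarefree, then $X(\varphi,\psi)$ is as in (4), and its other singular points correspond to the multiple roots of $\varphi$ and of $\psi$.
\end{lem}
\begin{proof}
(1) This extends \cite[Cor.~3.3]{cml}. A $(2,3)$-curve through the vertex of $Q=\PP(1,1,2)$ has an equation $a_2w^2+a_4w+a_6$, with $a_j$ a binary form of degree $j$. It has a cusp at the vertex exactly when, in suitable coordinates, $a_2=u^2$ and $u\nmid a_4$. The function $\eta=2u^2w+a_4$ identifies its normalization at the vertex with $H_b$, where $b=a_4^2-4u^2a_6$. Conversely, $b$ and the point $u=0$ determine $a_4$ up to sign and modulo $u^2$. This ambiguity is absorbed by a change of $w$.

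(2) This is immediate from Section \ref{sec:tM}.

(3) Place the two points at the first two coordinate points. Both tangent cones have rank three, and the line $p_0p_1$ is not singular. After translating $x_0$ and $x_1$, the equation is therefore
$$x_0x_1\ell+x_0m_0^2+x_1m_1^2+c .$$
Here $\ell,m_i$ are linear forms and $c$ is a cubic form in the other three variables, and each $m_i$ is independent of $\ell$. Put $K=V(m_0^2m_1^2-\ell c)$ and $q_i=V(\ell,m_i)$. The point $p_i$ has type $A_2$ if and only if $c(q_i)\ne0$, that is, if and only if $K$ is smooth at $q_i$.

We have $\Sigma=V(x_1\ell+m_0^2,\ x_1m_1^2+c)$. Projection from $p_1$ identifies $\Sigma$ with $K$ over the complement of $q_1$. What remains of $\Sigma$ is the single point $p_1$, unless $q_0=q_1$ and $c(q_0)=0$. In that case it is the line joining $p_1$ to the vertex $o$.

Suppose that $c(q_0)=0$, so that $\Sigma$ has a node at $o$. If $q_0\neq q_1$, then $K$ has a node at $q_0$ by the identification above. If $q_0=q_1$, the tangent cone of $\Sigma$ at $o$ is $Q\cap V(dc)$. It is reduced, so $dc$ is independent of $\ell$. The tangent cone of $K$ is $\ell\cdot dc$, and again $K$ has a node. Its two branches meet the line $p_1o$ at $p_1$ and at $o$. By symmetry in $q_0$ and $q_1$, the curve $K$ is nodal, and $\Sigma\approx K$.

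The abstract curve $K$ determines its canonical plane model. Only finitely many lines that are not components cut out an even divisor on it. Indeed, there are finitely many bitangents and hyperflexes at smooth points, and a general line through a node meets $K$ transversally elsewhere. Finally, $(K,\ell)$ determines the $m_i$ modulo $\ell$, up to order and scaling, and so it determines $X$.

(4) Choose three singular points $p_0,p_1,p_2$ which are not nodes. They span a plane $u=v=0$, since the singularities are isolated. If this plane lay in $X=V(uQ_1+vQ_2)$, the singular points on it would form the scheme $Q_1=Q_2=0$ of length four. A reduced point of this scheme is a node of $X$, so the length would be at least six, which is absurd. Hence the equation restricts to $x_0x_1x_2$ on the plane. After translating the $x_i$ it becomes
$$x_0x_1x_2-\sum x_i\ell_i^2+c(u,v),\qquad\ell_i\ne0 .$$
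This is \eqref{eq:Z}, with $4\varphi\psi=c^2-4h^2$ and $h=\ell_0\ell_1\ell_2$.

At $p_0$ the cubic is the double suspension of the plane curve $\ell_0^2-c+\ell_1^2\ell_2^2=0$. This is a cusp if $\ell_0\nmid c$. Otherwise take $\ell_0=u$ and blow up. The strict transform has quadratic part
$$u^2-c_u(0,1)\,us+(\ell_1\ell_2)(0,1)^2s^2 ,$$
where $s$ defines the exceptional curve. This form is nondegenerate exactly when $c^2-4h^2$ vanishes to order two at $u=0$. So all three $p_i$ have type $A_2$ or $A_3$ if and only if $(\varphi,\psi)$ is admissible, and the types are as stated.

The curve $\Sigma$ is given by $x_1x_2=\ell_0^2$ and $x_1\ell_1^2+x_2\ell_2^2=c$. Over the locus $\ell_1\ell_2\ne0$ in $\PP^1$, the function $x_1\ell_1^2-x_2\ell_2^2$ identifies it with $H_{\varphi\psi}$. For $i=1,2$, the branches of $\Sigma$ at $p_i$ lie over the root of $\ell_i$. Consider a root of $\ell_1\ell_2$. If $c\neq0$ there, then $H_{\varphi\psi}$ is smooth over it, and $\Sigma$ has only cusps $p_i$ and at most one smooth point over it. If $c=0$ there, then $H_{\varphi\psi}$ has a node. The part of $\Sigma$ over the root is then a tacnode $p_i$, a line, or a reduced conic, and it joins the two branches of this node. Thus $\Sigma\approx H_{\varphi\psi}$.

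Lines and conics occur only over a multiple root of $h$. So the same computation proves the converse.
\end{proof}

\subsection{Proof of the main theorem}
We begin with part (2). By Theorem \ref{teo:torelli}, every contracted curve lies in $\tDJ$. Let $\Gamma\subset\tDJ$ be an irreducible curve. We work near a general point of $\Gamma$, where all singularity types and topological types are constant.

Suppose first that $\Gamma\not\subset\tDD$. By Proposition \ref{pro:Cy} and Corollary \ref{cor:core}, $\Gamma$ is contracted if and only if the core of $C_y$ is isotrivial. By the discussion after Lemma \ref{lem:binary}, this never happens for $\Gamma\subset\tDh$. For the other curves in $\tDA5$ it happens exactly when both tails are constant, which is type $A_5$.

Otherwise the general point of $\Gamma$ lies over a stable cubic. Since $\Sigma^\sn$ has no separating node, the core of $C_y$ consists of the core of $\Sigma^\sn$ and the components of the tails. So $\Gamma$ is contracted if and only if all tails and $\tor(\Sigma^\sn)$ are constant. In that event the cubic must vary, because $\Gamma$ is a curve. We go through the cases of Lemma \ref{lem:forms}.
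\begin{itemize}
\item In cases (2) and (3), the nodal curve $\Sigma$ or $K$ would be constant, and then so would $X$. Hence $\Gamma$ is not contracted.
\item In case (1), Lemma \ref{lem:binary} shows that $\tor(\Sigma^\sn)$ is constant if and only if the octic is constant up to $\GL_2$. This is type $A_4$.
\item In case (4), it is constant if and only if the sextic $\varphi\psi$ is constant up to $\GL_2$. A sextic has finitely many factorizations up to scalars, and a common scaling of $\varphi$ and $\psi$ does not change the cubic. This is type $Z$.
\end{itemize}

Now suppose that $\Gamma\subset\tDD$, and lift it to $Y_0\times Y_1\times Y_2$. The $Y_i$ are smooth and rational. So the pull-back of an ample line bundle on $\AV$ has the form $\mathcal L_0\boxtimes\mathcal L_1\boxtimes\mathcal L_2$, with each $\mathcal L_i$ nef. Thus $\Gamma$ is contracted if and only if each of its projections has degree zero. The degree of the projection to $Y_1$ can be tested with any fixed choice of $T_0$ and $T_2$. Take $T_2$ smooth, and take for $T_0$ a three-pointed $\PP^1$ with an elliptic curve $E$ attached. Then
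$$f(y)=J(E)\times\tor(T_1\cup T_2).$$
The only possible separating node of $T_1\cup T_2$ cuts off an unmarked genus one curve from $T_1$. If there is no such node, then an isotrivial core forces $T_1$ to be constant. If there is one, the core is isotrivial exactly when that genus one curve is constant. The same holds for the other projections, so $\Gamma$ is contracted if and only if it is of type $D_4$.

The union of the contracted curves is closed, by semicontinuity of the fiber dimension. The curves of types $A_4$, $A_5$ and $D_4$ lie in $\tDA4$, $\tDA5$ and $\tDA2\cap\tDD$ respectively, and they cover dense subsets of these.

The cubics defining $Z_k$ are parameterized by an open subset of the irreducible variety of all $(\ell_0,\ell_1,\ell_2,c)$ with $\ell_0\cdots\ell_{k-1}\mid c$. They have three singular points. So by Fact \ref{fact:local}, $Z_k$ is irreducible of codimension three. The family of type $Z$ through its general point is nonconstant: the cubic determines $(\varphi,\psi)$ up to $\GL_2$ and finitely many choices, and $\varphi$ has three distinct roots. Conversely, at a general point of any curve of type $Z$ the form $\lambda\varphi-\psi$ is squarefree. Smoothing the singular points other than $p_0,p_1,p_2$ then shows that the curve lies in $Z_k$, where $k=\deg\gcd(\varphi,\psi)$. This proves (2).

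For (1), let $\mM$ be the normalization of the closure of the graph of $IJ$ in $\bM\times\AV$. It has the stated universal property by construction. The birational morphism $\tM\to\mM$ contracts exactly the curves contracted by both $\pi$ and $f$. By (2), these are the curves of type $D_4$. By Zariski's main theorem, the exceptional locus is their union $\tDA2\cap\tDD$, which is nonempty of codimension two. \qed

\smallskip
Corollary \ref{cor:norm} follows by taking the Stein factorization of $f$, since $f$ is birational onto its image.

\section{Monodromy cones and other toroidal compactifications}\label{sec:cones}

In this section we prove Theorem \ref{teo:cones}. Locally on a finite cover, the boundary of $\tM$ has normal crossings. The monodromy cone at a point is spanned by the logarithms of monodromy around the branches through it. The period map extends to a toroidal compactification if and only if each such cone lies in a cone of the fan \cite[\S2]{prym}. So only the first assertion of the theorem needs proof.

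By Facts \ref{fact:local} and \ref{fact:generic} and Proposition \ref{pro:Cy}, the logarithm of monodromy has rank one for $\tDA1$, $\tDA3$, $\tDA5$, and it vanishes for $\tDA2$, $\tDA4$, $\tDh$.

\subsection{Points of $\tDD$}
The divisor $\tDD$ contributes $\omega$. We compute the contribution $N$ of another branch at a general point of its intersection with $\tDD$. If $N$ has rank one, it spans an edge of the Voronoi cone there, and $N+\omega$ lies in the interior of that cone.

For a branch of type $A_1$, this forces $N$ to be a multiple of the square of the coordinate of the corresponding node. For a branch of type $A_3$, it forces $N$ to be a multiple of some $\delta_j^2$. The abelian part at a general point of $\tDA3$ is a product of two Jacobians. By continuity, the necklace $N_j$ from the proof of Proposition \ref{pro:D4torelli} has at least two blocks. So $j$ is the label that does not lie on the rational component.

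Put $m=4+i$. It follows that the contribution of $T_i$ is contained in $\{1m,2m,3m\}$, or in $\{km,lm,kl\}$ for an edge $kl$ of the triangle $123$. Both sets occur in full: the first for a triangle of lines, the second for a tacnode whose tail acquires two nodes. If two tails of the second kind use the same edge $kl$, then replacing one of them by a tail of the first kind enlarges the cone. So we may assume that these edges are distinct. According as there are $0$, $1$, $2$ or $3$ tails of the second kind, we obtain $\kappa_1$, $\kappa_2$, $\kappa_3$ or $\kappa_5$.

\subsection{The other points}
Outside $\tDD$ the monodromy cone is spanned by forms of rank one, so it is the Voronoi cone of $f(y)$. It suffices to embed the system $R$ of $f(y)$ into the set of rank one generators of some $\kappa_i$. We describe graphic systems by their graphs.

An $A_3$-tail inserted at a node with coordinate $\delta$ adds at most the two forms $a$ and $a-\delta$, where $a$ is a new variable. We call this pair an \emph{ear} on $\delta$. An $A_2$-tail adds at most one new variable, which is part of an ear on any edge. The cone $\kappa_4$ is $K_4$ with ears on two opposite edges, and $\kappa_5$ is a triangle with an ear on each edge. The cone $\kappa_2$ contains the system
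\begin{equation}\label{eq:book}
\{12,\ 14,24,\ 15,25,\ 16,26,\ 34\},
\end{equation}
which consists of an edge with three ears and one further independent edge.

\subsubsection*{Nodal cubics}
If $X$ is singular, the $(2,3)$-curve of a node is a nodal curve of bidegree $(3,3)$ on $\PP^1\times\PP^1$. Irreducible nodal curves of given bidegree and genus form an irreducible family \cite{tyo}. So this curve deforms equisingularly to a small partial smoothing of a union of six lines, which is the curve of the Segre cubic. Hence the monodromy cone is a face of the cone of the Segre cubic, and that cone is $\kappa_0$ by \cite{gwena}.

\subsubsection*{The divisors $\tDh$, $\tDA5$ and $\tDA4$}
Here the connected components of $C_y$ are admissible double covers of marked rational curves. Further degeneration enlarges $R$, so we may assume that the quotient trees are trivalent. The unramified edges then form a forest with vertices of valence one or three. Over a tree of this forest with $n$ leaves lie two copies of it, glued at the leaves. By planar duality, the system of this graph is a triangulated $n$-gon.

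So $R$ is an outerplanar graph on six vertices, and it lies in a triangulated hexagon. One of the three triangulations is $\kappa_5$. The other two have isomorphic systems, given by $\kappa_4$ with the edge $14$ removed.

\smallskip
It remains to treat cases (2)--(4) of Lemma \ref{lem:forms}. We use the following observation. Let $C$ and $C_0$ be nodal curves on a smooth surface, where $C_0$ has smooth rational components. Suppose that the components of $C$ are linearly equivalent to the parts of a partition of $C_0$ into connected subcurves. Then the dual graph of $C$ is obtained from that of $C_0$ by contracting a spanning tree in each part and some of the resulting loops. Hence the system of $C$ is a subsystem of that of the model $C_0$.

\subsubsection*{Case $r=1$}
We work on the minimal resolution of the cone $Q$. If $p_0$ has type $A_2$, the model is a union of three conics, whose system is $K_{2,3}$. Adding one independent edge gives a subgraph of $K_{3,3}$, so the cone lies in $\kappa_1$.

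If $p_0$ has type $A_3$, the model consists of two conics and two rulings. Including the node at $o$, its dual graph is $K_4$ with the edge opposite to $o$ doubled. Doubling an edge replaces its coordinate by an ear on it, and the tail adds an ear at $o$. So the cone lies in $\kappa_4$.

\subsubsection*{Case $r=2$}
The model for $K$ is a union of four lines $L_1,\dots,L_4$, whose system is $K_4$. If at most one $q_i$ is a node, the cone therefore lies in $\kappa_4$.

Suppose that $q_0\ne q_1$ are both nodes. Number the branches $1,2$ at $q_0$ and $3,4$ at $q_1$. By B\'ezout's theorem, a component of degree $e$ contains exactly $e$ of them. Assign $L_j$ to the component containing branch $j$. No part equals $\{L_1,L_2\}$ or $\{L_3,L_4\}$, since an irreducible conic is smooth. So the spanning trees can avoid the nodes $L_1\cap L_2$ and $L_3\cap L_4$. Then $q_0$ and $q_1$ correspond to opposite edges, and the cone lies in $\kappa_4$. Equality is attained when $K$ consists of four general lines, $q_0$ and $q_1$ are opposite nodes, and both tails acquire two nodes.

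If $q_0=q_1$ is a node, the line $\ell$ meets $K$ only there, with multiplicities one and three on the two branches. So $K$ is irreducible, or is the union of a line and an irreducible cubic through $q_0$. Its system lies in the sum of a triangle containing the coordinate of $q_0$ and an independent edge. Thus $R$ lies in \eqref{eq:book}.

\subsubsection*{Case $r\geq3$}
Omitting the tails at $p_0,p_1,p_2$ leaves a curve of genus two, whose system $R_0$ lies in a triangle. If the $A_3$-points give ears on distinct edges, the cone lies in $\kappa_5$. If there are exactly two $A_3$-points and their ears lie on the same edge, then $R$ lies in \eqref{eq:book}.

In the remaining case all three points have type $A_3$, and $h=\ell_0\ell_1\ell_2$ has a multiple root. We claim that $\varphi\psi$ is not a square. If $h=\ell^2\ell'$ with $\ell,\ell'$ independent, then $\ell\ell'$ divides $\varphi$ and $\psi$. A square product would make $\varphi$ and $\psi$ proportional to each other, hence to $h$, contrary to admissibility. If $h=\ell^3$, then $\varphi/\ell$ and $\psi/\ell$ are coprime quadrics with difference $2\ell^2$, so they are not both squares.

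Thus $H_{\varphi\psi}$ is irreducible, and $R_0$ consists of at most two independent forms. If all three ears lie on one of them, $R$ lies in \eqref{eq:book}. Otherwise $R$ is outerplanar, a case treated above. This completes the proof of Theorem \ref{teo:cones}. \qed

\end{document}
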